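\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\stat}{stat}
\allowdisplaybreaks[4]

\begin{document}
\title{Multiparticle azimuthal cumulants in $pA$ collisions on a dense target at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the azimuthal cumulants of any number of quarks scattering off a dense Color Glass Condensate target, with no expansion in $1/N_c$. Connected multidipole correlators have power-law tails, which make the $m$-particle elliptic cumulants scale as $\eta^{m-1}$, with $\eta=\ln(Q_s^2B_p)/(N_c^2Q_s^2B_p)$. One closed formula gives the coefficient of $\eta^{m-1}$ for every set of harmonics. In particular $c_2\{4\}\simeq-\frac83\eta^3$, and $c_2\{2k\}$ has the sign $(-1)^{k-1}$ for all $k$. Hence $c_2\{4\}$ changes sign between the dilute and dense limits for every $N_c\ge2$. We also find the dense limit of $c_{123}$ and show that it is negative for $N_c\ge3$.
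\end{abstract}
\maketitle

\section{Introduction}

A parton that crosses a large nucleus at high energy scatters many times on a strong gluon field. In the Color Glass Condensate (CGC) description \cite{MV,review}, this field is classical and random, and its strength is set by the saturation momentum $Q_s$. Several partons from one proton see the same field, so they leave with correlated azimuthal angles. The cumulants $c_n\{m\}$ \cite{BDO} test whether this mechanism can imitate collective flow. For example, a real $v_2\{4\}=(-c_2\{4\})^{1/4}$ requires $c_2\{4\}<0$.

The simplest setting is the parton model of Refs.~\cite{Lappi,DMV}. Independent quarks with a Gaussian profile of squared width $B_p$ scatter off a McLerran-Venugopalan (MV) target, and the cumulants are integrals of connected multidipole correlators. In the dilute limit the connected graphs give $c_2\{4\}>0$ \cite{DMS,Skokov}. Dusling, Mace and Venugopalan \cite{DMV} included multiple scattering numerically, with a cut on the momenta, and found $c_2\{4\}<0$. A negative value was also found for gluon production with an approximate target average \cite{AAA}.

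Analytic results with multiple scattering have relied on the $1/N_c$ expansion. Fukushima and Hidaka \cite{FH} found the scaling $c_n\{m\}\sim N_c^{-2(m-1)}$. Davy {\it et al.} \cite{Davy} obtained the two-particle harmonics at order $1/N_c^2$, including their large-$Q_s$ limit and a logarithm in $c_2\{2\}$. Zhang, Davy, Shi and Wang \cite{ZDSW} took the 3-dipole correlator to order $1/N_c^4$ and evaluated $c_{123}$ numerically from a truncated series. They checked the $N_c$ scaling with small-$Q_s$ expansions of $c_{123}$ and $c_2\{4\}$. To our knowledge, no cumulant with $m\ge3$ has been obtained analytically in the dense limit of this model.

Here we solve that limit, in the model of Ref.~\cite{ZDSW}, for all $m$ and all $N_c\ge2$. The small parameter is
\begin{equation}
\eta=\frac{\ln(Q_s^2B_p)}{N_c^2\,Q_s^2B_p},\qquad Q_s^2B_p\to\infty .\label{eta}
\end{equation}
Our main result, Eq.~(\ref{main}), gives the coefficient of $\eta^{m-1}$ in every $m$-particle cumulant. The logarithms come from a $1/\Delta^2$ interaction between color-neutral groups of dipoles at distance $\Delta$, similar to the van der Waals force. Such tails are known for two-point functions \cite{Davy,AGM}. With more dipoles, a distant group also modifies the tails inside another group, so the logarithms nest. We sum them exactly.

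Section~\ref{dipoles} establishes the long-distance structure of the multidipole correlators. Section~\ref{cumulants} integrates them and gives the general formula and $c_{123}$. Section~\ref{scaling} treats the $N_c$ scaling and the signs of $c_2\{2k\}$, and Sec.~\ref{conclusion} concludes. Throughout, $N_c$ and $m$ are fixed, and the constants in error terms may depend on them.

\section{Multidipole correlators in the McLerran-Venugopalan model}\label{dipoles}

Our object is the joint cumulant of $m$ dipoles,
\begin{equation}
K=\Big\langle\prod_{i=1}^mD(\bx_{2i-1},\bx_{2i})\Big\rangle_c,\qquad
D(\bx,\by)=\frac1{N_c}\mathrm{Tr}\,U(\bx)U(\by)^\dagger ,
\end{equation}
where $U$ is a fundamental Wilson line and $\bx_{2i-1},\bx_{2i}=\bb_i\pm\br_i/2$. The target field is Gaussian and local in $x^+$. As in Ref.~\cite{ZDSW}, its transverse correlator has the quadratic form \cite{GBW} for which $\langle D\rangle=e^{-Q_s^2r^2/4}$. We measure lengths in units of $\sqrt{2C_F}/Q_s$, with $C_F=(N_c^2-1)/(2N_c)$. The Gaussian average exponentiates \cite{KW,FH}:
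\begin{equation}
G\equiv\Big\langle\prod_{i=1}^mD\Big\rangle=\langle\Omega|e^{-H}|\Omega\rangle,\qquad
H=\frac12\sum_a\bJ^a\cdot q\bJ^a,\qquad \bJ^a=\sum_{u=1}^{2m}\bx_uT_u^a .\label{H}
\end{equation}
Here $T_u^a$ is $t^a$ for a quark line and $-t^{a*}$ for an antiquark line, and $\Omega$ is the product of the normalized singlet states of the dipoles. The operator $H$ acts on overall singlets, where it is translation invariant. Up to a sign, it is the color transition matrix with the tadpoles included.

The physical target has $q=1$. We allow any positive symmetric $2\times2$ matrix $q$, which amounts to $\bx\to q^{1/2}\bx$. With $\partial$ the symmetric matrix of derivatives with respect to $q$, we write
\begin{equation}
(X,Y)\equiv\mathrm{tr}\,(q\,\partial X\,q\,\partial Y).
\end{equation}

We need two simple tools. The first writes a cumulant as a single moment \cite{Good}. Take $m$ independent copies of the target, and put $D^\omega_i=\sum_k\omega^kD_i^{(k)}$ with $\omega=e^{2\pi\rmi/m}$. A joint cumulant of $j$ of these variables carries the factor $\sum_k\omega^{jk}$, so it vanishes for $j<m$. Therefore
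\begin{equation}
K=\frac1m\Big\langle\prod_iD_i^\omega\Big\rangle=\frac1m\langle\Omega|e^{-H}|\Omega_\omega\rangle .\label{replica}
\end{equation}
In this formula the color group is $\mathrm{SU}(N_c)^m$, and each line carries the direct sum of its $m$ copies. Each dipole contributes the sum of its $m$ singlets to $\Omega$, and the same sum with phases $\omega^k$ to $\Omega_\omega$. A cyclic shift of the copies fixes $H$ and $\Omega$, and multiplies each dipole's factor in $\Omega_\omega$ by $\omega$. Any shift-invariant matrix element of this type that involves between $1$ and $m-1$ dipoles thus vanishes.

The second tool is a singlet criterion. For a function $\chi$ on the lines, let $T^a(\chi)=\sum_u\chi(u)T_u^a$. Then $[T^a(\chi),T^b(\chi')]=\rmi f^{abc}T^c(\chi\chi')$, and the color algebra is spanned by its commutators. So the functions with $T^a(\chi)\psi=0$ for all $a$ form an algebra. Now group the lines into clusters $\alpha$, with total charges $S_\alpha^a$ and distinct positions $\by_\alpha$. Since polynomials separate points, an overall singlet $\psi$ that is annihilated by $\sum_\alpha\by_\alpha S^a_\alpha$ is a singlet in every cluster. The same holds if the $\by_\alpha$ are distinct only within each block of a coarser partition, provided that $\psi$ is a singlet in each such block.

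\medskip\noindent{\it One large distance.}
Put $\bx_u=\by_\alpha/t+\bxi_u$ for $u\in\alpha$, with distinct $\by_\alpha$, and let $t\to0$. Form the graph whose vertices are the clusters and whose edges are the dipoles with ends in different clusters. Let it have $\nu$ connected components. We claim:
\begin{enumerate}
\item[(a)] $K=O(t^{2(\nu-1)})$.
\item[(b)] If some cluster has exactly one edge attached, $K$ vanishes faster than any power of $t$.
\item[(c)] If some cluster consists of the single dipole $i$, the part of $K$ odd in $\br_i$ is $O(t^{2\nu-1})$.
\end{enumerate}

We use Eq.~(\ref{replica}). Let $P_\alpha$ project on the singlets of cluster $\alpha$, and set $P=\prod_\alpha P_\alpha$ and $\bar P=1-P$. Write $H=h/t^2$, where $h$ is obtained from Eq.~(\ref{H}) by
\begin{equation}
\bJ^a\to\sum_\alpha\by_\alpha S_\alpha^a+\sum_\gamma s_\gamma\sum_{u\in\gamma}\bxi_uT_u^a .
\end{equation}
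Here $\gamma$ labels the components. All $s_\gamma$ equal $t$, but we keep them independent. At $s=0$ the singlet criterion shows that the kernel of $h$ is the range of $P$. In case (b) one cluster has net quark number $\pm1$, so $P=0$ and $H\ge\mathrm{const}/t^2$. This proves (b).

In general $hP=O(s^2)$, because $S_\alpha^aP=0$ and the two factors in the cross term of $h$ commute after the sum over $a$. Thus $H$ has a group of bounded eigenvalues, and the others are of order $1/t^2$. Up to exponentially small terms, $e^{-H}$ is the integral of $e^w(w+H)^{-1}/(2\pi\rmi)$ over a fixed large circle. The Feshbach formula \cite{Feshbach} gives
\begin{gather}
(w+H)^{-1}=t^2R+(1-Rh)P\,(w+F/t^2)^{-1}P(1-hR),\label{fesh}\\
R=\bar P(t^2w+\bar Ph\bar P)^{-1}\bar P,\qquad F=P(h-hRh)P .\nonumber
\end{gather}
The term $t^2R$ is analytic inside the circle and drops out. The operator $F$ and the vectors $P(1-hR)|\Omega_\omega\rangle$ and $\langle\Omega|(1-Rh)P$ are analytic in $s$ and $t^2w$ near zero. They have two properties.
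\begin{enumerate}
\item[(i)] At $s_\gamma=0$ the component $\gamma$ is a spectator. Indeed, $h$ then commutes with $\prod_{\alpha\in\gamma}P_\alpha$, and on the range of this projector it does not act on $\gamma$.
\item[(ii)] They have no term linear in $s_\gamma$. Such a term contains a single factor $\bxi_uT_u^a$ from $\gamma$, say in cluster $\alpha$. Every other factor commutes with all $P_\beta$, $\beta\in\gamma$. Since $P_\alpha T^a_uP_\alpha=0$, the term needs a state in which $\alpha$ is colored and the other clusters of $\gamma$ are singlets. But $\Omega$, $\Omega_\omega$ and the range of $P$ are singlets of $\gamma$ as a whole, and contain no such state.
\end{enumerate}
By inclusion-exclusion in the $s_\gamma$, we get $F=\sum_XF_X$. Here $X$ runs over nonempty sets of components, and $F_X=O(\prod_{\gamma\in X}s_\gamma^2)$ acts only on $X$. The two vectors have the same kind of expansion, with the components outside $X$ left in their projected initial states.

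Expand $(w+F/t^2)^{-1}$ in a geometric series, which converges if the circle is large enough. Each term is labeled by a list of sets $X$, and each set costs at least $t^{2(|X|-1)}$. If the sets do not connect all components, the term factorizes and vanishes by the cyclic symmetry. If they do, then $\sum(|X|-1)\ge\nu-1$, which proves (a).

At order $t^{2(\nu-1)}$, each $F_X$ enters at second order in each of its $s_\gamma$, and the vectors enter at zeroth order. For a single dipole centered at $\by_\alpha/t$, the parameter $s_\gamma$ occurs only in the product $s_\gamma\br_i$. This order is therefore even in $\br_i$, which proves (c). The estimates are locally uniform in $\by_\alpha$, so the choice of center does not matter.

\medskip\noindent{\it Several large distances.}
To combine these estimates we use a version of Hepp sectors \cite{Hepp}. Take the minimal spanning tree of the $2m$ points. Edges of length at most $1$ are called short. The others have lengths $d_1\le\dots\le d_M$ and directions $\be_l$. Put $d_0=1$ and $t_l=d_{l-1}/d_l$. A sector is the set of configurations with a given tree and a given ordered list of long edges. In the coordinates $t_l$, $\be_l$ and the short edge vectors, its closure is compact.

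Let $\Pi_l$ be the partition obtained by deleting the long edges $l+1,\dots,M$. By minimality of the tree, points in different blocks of $\Pi_{l-1}$ are at least $d_l$ apart. We now show that $K$ is a smooth function of these coordinates and of $q$ near the closed sector, including the faces $t_l=0$.

Root the tree. Then $\bJ=\sum_{l=0}^Md_l\bJ_l$, where $\bJ_0$ contains the short edges, and $\bJ_l$ is $\be_l$ times the total charge beyond edge $l$. Let $P_l$ project on the states in which every block of $\Pi_l$ is a singlet, with $P_{-1}=0$. These projectors increase to $P_M=1$, and $\bJ_lP_{l-1}=0$. Hence
\begin{equation}
\Lambda\equiv\sum_l\frac{P_l-P_{l-1}}{d_l},\qquad
\bJ\Lambda=\sum_{k\le l}\frac{d_k}{d_l}\,\bJ_k(P_l-P_{l-1})
\end{equation}
are polynomials in the $t_l$. So is $\mathcal A=\Lambda H\Lambda\ge0$, and
\begin{equation}
(w+H)^{-1}=\Lambda\,(w\Lambda^2+\mathcal A)^{-1}\Lambda .\label{res}
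\end{equation}

The key fact is that $\Lambda^2+\mathcal A$ is strictly positive on the closed sector. Suppose that $\Lambda\psi=0$ and $\bJ\Lambda\psi=0$ at some point, with $\psi\neq0$. The ratios $t_l$ that vanish there cut the indices $0,\dots,M$ into bands, and $\bJ\Lambda$ has one term for each band. Since $\Lambda$ is invertible on the lowest band, $\psi$ has no component there. Let $k,\dots,k'$ be the first band in which it has one. This band contributes $\bJ'\psi'$, with
\begin{equation}
\bJ'=\sum_{l=k}^{k'}\frac{d_l}{d_k}\bJ_l,\qquad
\psi'=\sum_{l=k}^{k'}\frac{d_k}{d_l}(P_l-P_{l-1})\psi\ne0 .
\end{equation}
Because $\bJ'$ is a one-body operator, at most one block of $\Pi_{k'}$ is colored in $\bJ'\psi'$. In the contributions of higher bands at least two are colored. Indeed, these start from overall singlets orthogonal to $P_{k'}$, and $\bJ_l$ with $l>k'$ preserves the Casimir of each block. So $\bJ'\psi'=0$ separately. Now $\bJ'=\sum_\alpha\by_\alpha S_\alpha$, where $\alpha$ runs over the blocks of $\Pi_{k-1}$. Inside a block of $\Pi_{k'}$ these $\by_\alpha$ are at least a unit distance apart. The singlet criterion then puts $\psi'$ in the range of $P_{k-1}$, a contradiction.

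By compactness, $(w\Lambda^2+\mathcal A)^{-1}$ is uniformly bounded for $|w|\ge1$ and $|\arg w|\le3\pi/4$, near the closed sector. Its derivatives grow at most polynomially in $w$. Integrating Eq.~(\ref{res}) against $e^w$ along the boundary of this region shows that $e^{-H}$, and hence $K$, is smooth.

Sending one $t_l$ to zero, with the other coordinates fixed and generic, is the limit treated above. Its clusters are the blocks of $\Pi_{l-1}$; let their graph have $\nu_l$ components. Statement (a) removes the low Taylor coefficients in $t_l$, generically and hence everywhere. Taylor's theorem now gives, in every sector,
\begin{equation}
K=\tilde K\prod_{l=1}^Mt_l^{2(\nu_l-1)},\qquad \tilde K\ \text{smooth up to the boundary}.\label{structure}
\end{equation}
The exponent of $t_l$ can be raised arbitrarily in case (b), and by one for the odd part in case (c). Also, for $m\ge2$, $K$ vanishes when any $\br_i=0$. The sizes of the dipoles that lie inside blocks of $\Pi_0$ are independent linear functions of the short edges. So $\tilde K$ and its $t$ and $q$ derivatives are $O(\prod|\br_i|)$, with the product over those dipoles.

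\medskip\noindent{\it The coefficient of the tail.}
We return to a single copy of the target. Split the dipoles into groups $A$ and $B$, and displace $A$ by a large vector $\bD$. Then
\begin{equation}
H=\tfrac12(\bD\cdot q\bD)\,S_A^aS_A^a+S_A^a\,\bD\cdot q(\bJ^a_A+\bJ^a_B)+H_A+H_B+\bJ_A^a\cdot q\bJ_B^a .
\end{equation}
The first two terms annihilate the states in which both groups are singlets. The last term takes such states to ones in which both groups are adjoint, with energy $N_c\,\bD\cdot q\bD/2+O(\Delta)$. Between singlets of $A$, Schur's lemma gives $\bJ_A^a(\bJ_A^b)^T=2\delta^{ab}\,\partial H_A/(N_c^2-1)$, and likewise for $B$. The effective Hamiltonian in Eq.~(\ref{fesh}) is therefore
\begin{equation}
H_A+H_B-\frac{g}{\bD\cdot q\bD}\,(H_A,H_B)+O(\Delta^{-3}),\qquad g\equiv\frac{8}{N_c(N_c^2-1)} .\label{Heff}
\end{equation}

If $B$ is a single dipole, $H_B$ is a number, and the correction just shifts $q$ in $H_A$. Thus
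\begin{equation}
G_{A\cup B}=G_AG_B+\frac{g}{\bD\cdot q\bD}\,(G_A,G_B)+O(\Delta^{-3}).\label{Gtail}
\end{equation}
This also holds for all subsets of $A$ and $B$, and hence for the generating functions of the moments. Taking the logarithm gives
\begin{equation}
K_{A\cup B}=\frac{g}{\bD\cdot q\bD}\,(K_A,K_B)+O(\Delta^{-3}).\label{tail}
\end{equation}

For arbitrary $A$ and $B$, Eq.~(\ref{tail}) holds with $K$ replaced by
\begin{equation}
K^\infty(\bb,\br)=\lim_{t\to0}t^{-2(m-1)}K(\bb/t,\br).
\end{equation}
To see this, take distinct $\bb_i$ and small $\br_i$. The lowest eigenvalue $E$ of $H$ is then simple; let $Z$ be the squared overlap of its eigenvector with $\Omega$. By homogeneity of $H$,
\begin{equation}
G(\bb/t,\br)=Z(\bb,t\br)\,e^{-E(\bb,t\br)/t^2}
\end{equation}
up to exponentially small terms. Both $E$ and $Z$ are determined by $F$, with one dipole per cluster, so they inherit (i) and (ii). Hence $E$ and $\ln Z$ are sums over sets $X$ of dipoles, and each term is at least quadratic in every $\br_i$ with $i\in X$. The cumulant is a sum over families of sets that connect all dipoles. A set costs $t^{2|X|-2}$ if it comes from $E$, and $t^{2|X|}$ if it comes from $\ln Z$. So $Z$ does not contribute to $K^\infty$, and we may replace $G$ by $e^{-E}$.

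Equation~(\ref{Heff}) and the Hellmann-Feynman theorem give
\begin{equation}
E_{A\cup B}=E_A+E_B-\frac{g}{\bD\cdot q\bD}(E_A,E_B)+O(\Delta^{-3}).
\end{equation}
This holds for small complex $\br_i$, and so for each Taylor coefficient in the $\br_i$. The quantities $e^{-E}$ therefore obey Eq.~(\ref{Gtail}), and their cumulants obey Eq.~(\ref{tail}). The part of degree $-2(m-1)$ in the $\bb_i$ is the stated relation for $K^\infty$.

\section{Multiparticle azimuthal cumulants}\label{cumulants}

In physical units, the $m$-particle spectrum of the model is \cite{Lappi,DMV,ZDSW}
\begin{equation}
\frac{\rmd^mN}{\prod_i\rmd^2\bp_i}=\int\prod_{i=1}^m\frac{\rmd^2\bb_i\rmd^2\br_i}{4\pi^3B_p}\,
e^{-b_i^2/B_p-r_i^2/(4B_p)+\rmi\bp_i\cdot\br_i}\;G .
\end{equation}
It is the average of a product of $m$ single-event distributions, each normalized to one. Let $V_n$ be the average of $e^{\rmi n\phi}$ over that distribution, with no momentum cut. For $m\ge2$ and nonzero $n_i$, define
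\begin{equation}
c\{n_1,\dots,n_m\}=\langle V_{n_1}\cdots V_{n_m}\rangle_c .
\end{equation}
By rotational invariance, the usual $c_n\{2k\}$ is the case of $k$ indices $n$ and $k$ indices $-n$, and $c_{123}=c\{1,2,-3\}$.

We integrate over the momenta and over the common translation of the points. In the units of Sec.~\ref{dipoles}, with $L^2=Q_s^2B_p/(2C_F)$, this gives
\begin{equation}
c\{n_1,\dots,n_m\}=\frac{(\pi L^2)^{1-m}}{m}\int\rmd^{4m-2}x\;e^{-\sum_u(\bx_u-\bar\bx)^2/(2L^2)}\,K\prod_{i=1}^m\varphi_{n_i}(\br_i),
\qquad\varphi_n(\br)=\frac{\rmi^{|n|}|n|\,e^{\rmi n\phi_r}}{2\pi r^2},\label{cint}
\end{equation}
where $\bar\bx$ is the mean position and $\phi_r$ is the azimuth of $\br$.

\medskip\noindent{\it Counting the logarithms.}
Consider level $l$ of a sector. Let $\Pi_{l-1}$ have $p_l$ blocks, and let $f_l$ dipoles have their ends in different blocks. There are three sources of powers of $t_l$:
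\begin{itemize}
\item the measure gives $t_l^{-2(p_l-1)}\rmd t_l/t_l$;
\item the factors $1/r_i^2$ give at most $t_l^{2f_l}$;
\item Eq.~(\ref{structure}) gives $t_l^{2(\nu_l-1)}$.
\end{itemize}
Dipoles inside blocks of $\Pi_0$ leave the integrable factors $1/|\br_i|$. The product at level $l$ is
\begin{equation}
t_l^{2(f_l-p_l+\nu_l)}\,\frac{\rmd t_l}{t_l},
\end{equation}
and $f_l-p_l+\nu_l$ is the number of independent loops of the cluster graph. If there is a loop, the integral converges. If $f_l>0$ and there is no loop, some vertex has exactly one edge, and the integral converges by (b). Only levels with $f_l=0$ give a logarithm $\ell=\ln L$. Their blocks consist of whole dipoles, so $2\le p_l\le m$, and there are at most $m-1$ such levels.

The power $\ell^{m-1}$ arises only if the blocks at some level are exactly the $m$ dipoles. The $m-1$ longest edges then merge the dipoles, two groups at a time. We call the ordered sequence of mergers a history. The following changes affect only terms with at least one logarithm fewer:
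\begin{itemize}
\item dropping the region where one of these $m-1$ ratios is not small, and setting them to zero in $\tilde K$;
\item measuring the separation $\bD$ of two merging groups between fixed representatives, which changes it by a relative amount of order $t_l$;
\item replacing the limits on the ordered separations by $1$ and $L$.
\end{itemize}
For the lower limit we use that the $\br_i$ integrals converge as powers. It follows that
\begin{gather}
c\{n_1,\dots,n_m\}=\frac{(\pi L^2)^{1-m}}{m}\left[I+O(\ell^{m-2})\right]_{q=1},\label{cI}\\
I=\frac{\ell^{m-1}}{(m-1)!}\sum_{\rm histories}\int\prod_{\rm mergers}\rmd\phi_\Delta\int\prod_i\rmd^2\br_i\,\varphi_{n_i}(\br_i)\,K^0 ,\nonumber
\end{gather}
where $K^0$ is the limit of $K\prod\Delta^2$ as all $m-1$ ratios go to zero. Since $\tilde K$ is smooth, these limits can be taken in any order, and they commute with $\partial$. Sending all separations to infinity first gives $K^\infty$. Equation~(\ref{tail}) then removes the mergers one at a time, starting with the last.

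\medskip\noindent{\it Summing the logarithms.}
Differentiating $I$ with respect to $\ell$ fixes the separation of the last merger, which joins two groups $A$ and $B$. The sum over the orderings of the other mergers factorizes. The direction $\be$ of $\bD$ gives $\int\rmd\phi_\Delta/(\be\cdot q\be)=2\pi/\sqrt{\det q}$. Thus
\begin{equation}
\frac{\partial I}{\partial\ell}=\frac{2\pi g}{\sqrt{\det q}}\sum_{\{A,B\}}(I_A,I_B),\label{rec}
\end{equation}
with the sum over unordered splittings.

For a single dipole, $K=e^{-C_F\br\cdot q\br/2}$, so $I$ is the $n$th harmonic of a Gaussian momentum distribution with covariance proportional to $q$. Let $q$ have eigenvalues $\varrho^2e^{\pm2\theta}$ and major axis at angle $\phi_q$, and put $z=e^{2\rmi\phi_q}\tanh\theta$. The angular distribution is then the Poisson kernel, proportional to $|1-\bar ze^{2\rmi\phi}|^{-2}$. Its harmonics are $z^j$ for $n=2j>0$, $\bar z^j$ for $n=-2j$, and zero for odd $n$.

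Let $W=\sum_m\frac1{m!}\sum_{n_1,\dots,n_m}\lambda_{n_1}\cdots\lambda_{n_m}I$, with finitely many sources and $\lambda_{-n}=\bar\lambda_n$. At $z=0$ one has
\begin{equation}
\delta q=2\varrho^2\left(\frac{\delta\varrho}{\varrho}+\sigma_3\,\mathrm{Re}\,\delta z+\sigma_1\,\mathrm{Im}\,\delta z\right),\qquad
(W,W)=\tfrac18\left[\varrho^2(\partial_\varrho W)^2+|\nabla_zW|^2\right].\label{metric}
\end{equation}
The bracket $(W,W)$ is invariant under linear maps of the plane, which act on $z$ as hyperbolic isometries. So at general $z$ the last term is multiplied by $(1-|z|^2)^2$. With $s=\pi g\ell/8$, Eq.~(\ref{rec}) becomes
\begin{equation}
\partial_sW=(\partial_\varrho W)^2+\frac{(1-|z|^2)^2}{\varrho^2}|\nabla_zW|^2,\qquad
W|_{s=0}=W_0(z)\equiv\sum_{j\ge1}\left(\lambda_{2j}z^j+\lambda_{-2j}\bar z^j\right).\label{HJ}
\end{equation}

This is the Hamilton-Jacobi equation for free motion in the metric $\rmd\varrho^2+\varrho^2|\rmd z|^2/(1-|z|^2)^2$. It is a cone over the hyperbolic plane, familiar as the pointwise $L^2$ metric on the space of metrics \cite{FG}. The solution is the stationary value of $W_0-\mathrm{dist}^2/(4s)$ over the end point, which is the Hopf-Lax formula \cite{Evans}. For small $s$ the nearby stationary point is unique and analytic. Since Eq.~(\ref{HJ}) fixes the Taylor coefficients in $s$, this solution is the series we need.

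The cone over a geodesic is flat. The squared distance from $q=1$ to $(\varrho,z)$ is therefore $1+\varrho^2-2\varrho\cos\theta$, with $\theta=\artanh|z|$. As $W_0$ does not depend on $\varrho$, stationarity gives $\varrho=\cos\theta$, and the squared distance becomes $\sin^2\theta$. The part of $W$ of degree $m$ in the sources is proportional to $s^{m-1}$. Moreover,
\begin{equation}
\frac{s}{\pi L^2}=\frac{\ell}{N_c^2Q_s^2B_p}=\frac\eta2\,\left[1+O(1/\ell)\right].\label{seta}
\end{equation}
We may thus evaluate $W$ at $s=1/2$ and insert it in Eq.~(\ref{cI}). This gives the main result, valid for every $m\ge2$ and $N_c\ge2$:
\begin{equation}
\boxed{\begin{gathered}
c\{n_1,\dots,n_m\}=\frac{\eta^{m-1}}{m}\left[\frac{\partial^m\mathcal W}{\partial\lambda_{n_1}\cdots\partial\lambda_{n_m}}\bigg|_{\lambda=0}+O\!\left(\frac1{\ln(Q_s^2B_p)}\right)\right],\\
\mathcal W(\lambda)=\stat_z\Big[\sum_{j\ge1}\left(\lambda_{2j}z^j+\lambda_{-2j}\bar z^j\right)-\tfrac12\sin^2(\artanh|z|)\Big].
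\end{gathered}}\label{main}
\end{equation}
The stationary point is the one that tends to $z=0$ with the sources.

Since $\sin^2(\artanh|z|)=|z|^2+\frac13|z|^4+\dots$, the first terms are
\begin{equation}
\mathcal W=2\lambda_2\lambda_{-2}+4\left(\lambda_2^2\lambda_{-4}+\lambda_{-2}^2\lambda_4\right)-\tfrac83\lambda_2^2\lambda_{-2}^2+32\lambda_2\lambda_{-2}\lambda_4\lambda_{-4}+\dots
\end{equation}
They give
\begin{equation}
c_2\{2\}\simeq\eta,\qquad c\{2,2,-4\}\simeq\tfrac83\eta^2,\qquad c_2\{4\}\simeq-\tfrac83\eta^3,\qquad c\{2,-2,4,-4\}\simeq8\eta^3 .
\end{equation}
The last quantity is the symmetric cumulant $\mathrm{SC}(2,4)$. The first agrees with the large-$N_c$ result in Eq.~(23) of Ref.~\cite{Davy}.

\medskip\noindent{\it The cumulant $c_{123}$.}
Cumulants with an odd harmonic have no term of order $\eta^{m-1}$, so $c_{123}$ needs one more step. The functions $\varphi_1$ and $\varphi_{-3}$ are odd. We may therefore replace $K$ by its part that is odd in both corresponding dipoles. By (c), the only level that still gives a logarithm is the one that separates this pair from the third dipole. Its coefficient is given by Eq.~(\ref{tail}), with $B$ a single dipole. Hence
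\begin{gather}
c_{123}=\frac1{3\pi^2L^4}\left[2\pi g\ell\,(C_{1,-3},z)+O(1)\right]_{q=1},\label{c123a}\\
C_{n,n'}(q)=\int\rmd^2(\bb_1-\bb_2)\,\rmd^2\br_1\rmd^2\br_2\,\varphi_n(\br_1)\varphi_{n'}(\br_2)\,K^{\rm odd}.\nonumber
\end{gather}
The same power counting shows that this two-dipole integral and its $q$ derivatives converge absolutely. It also gives $c_n\{2\}=[C_{n,-n}(1)+o(1)]/(2\pi L^2)$ for odd $n$.

For isotropic $q$, $C_{n,n'}$ vanishes unless $n+n'=0$. A small anisotropy $z$ can be moved from $K$ to the weights. In complex notation it acts on the momentum as $p\to p+z\bar p$, so that
\begin{equation}
\varphi_n\to\varphi_n+\frac n2\left(z\varphi_{n-2}-\bar z\varphi_{n+2}\right),\qquad
C_{1,-3}=\frac{\bar z}2\left(3C_{1,-1}-C_{3,-3}\right)+O(|z|^2).
\end{equation}
Equation~(\ref{metric}) gives $(\bar z,z)=1/4$, and Eq.~(\ref{c123a}) becomes
\begin{equation}
c_{123}\simeq\tfrac23\,c_2\{2\}\left(3c_1\{2\}-c_3\{2\}\right).\label{soft}
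\end{equation}

It remains to find the odd two-particle harmonics at finite $N_c$. Put $\rho=r_1^2+r_2^2$, $y=2\br_1\cdot\br_2/\rho$ and $\tau=N_c(\bb_1-\bb_2)^2/(2\rho)$. View the state of a dipole as a color matrix. Half the difference of its quark and antiquark charges then acts as $\frac12\{t^a,\cdot\}$. In the basis where both dipoles are singlets or both are adjoint, this gives
\begin{equation}
H=\rho\begin{pmatrix}h_0&h_1\\h_1&h_2+\tau\end{pmatrix},\quad
h_0=\frac{N_c^2-1}{4N_c},\quad h_1=\frac{y\sqrt{N_c^2-1}}{4N_c},\quad h_2=\frac{N_c^2-2+(N_c^2-4)y}{8N_c}.
\end{equation}
Let $\phi$ be the angle between the dipoles and $\tan(\chi/2)=r_2/r_1$, so that $y=\sin\chi\cos\phi$. The measure in $C_{n,-n}$, divided by $r_1^2r_2^2$, is $(2\pi^2/N_c)\,\rmd\rho\,\rmd\tau\,\rmd\phi\,\rmd\chi/\sin\chi$. The $\rho$ integral of $e^{-H}$ inverts the matrix. Also $h_0h_2-h_1^2\propto(1+y)(1-\epsilon y)$, with $\epsilon=2/(N_c^2-2)$. Therefore
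\begin{equation}
\int_0^\infty\!\rmd\tau\int_0^\infty\!\rmd\rho\,K^{\rm odd}=-\frac{h_1^2}{h_0^2}\left[\ln(h_0h_2-h_1^2)\right]_{\rm odd}
=-\frac{y^2}{N_c^2-1}\left(\artanh y-\artanh\epsilon y\right).
\end{equation}
Expanding in $y$ and integrating over the two angles gives, for odd $n>0$,
\begin{equation}
c_n\{2\}\simeq\frac{\pi n^2}{N_c^2Q_s^2B_p}\sum_{j\ge0}(1-\epsilon^{2j+1})\,a_j(n),\qquad
a_j(n)=\frac{1}{(2j+1)4^{2j+3}}\binom{2j+2}{j+1}\binom{2j+3}{j+\frac{3-n}2}.\label{odd}
\end{equation}
Since $a_j(3)=a_j(1)(j+1)/(j+3)$, we arrive at
\begin{equation}
c_{123}=-\frac{\Gamma(N_c)\ln(Q_s^2B_p)+O(1)}{(N_c^2Q_s^2B_p)^2},\qquad
\Gamma(N_c)=4\pi\sum_{j\ge1}(1-\epsilon^{2j+1})\frac{j}{j+3}\,a_j(1).\label{c123}
\end{equation}
Every term is positive for $N_c\ge3$. So $c_{123}$ is negative on a dense target, with the sign seen numerically in Ref.~\cite{ZDSW}. For $N_c=2$ we have $\epsilon=1$ and $\Gamma=0$.

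At $\epsilon=0$ the sums telescope. The sequence $[(2j+3)^2-n^2]a_j(n)$ has increments $(n^2-4)a_j(n)$ and limit $1/\pi$. Thus $N_c^2Q_s^2B_p\,c_n\{2\}$ tends to $\frac\pi4-\frac13$ for $n=1$, and to $n^2/(n^2-4)$ for odd $n\ge3$. The latter reproduces Eq.~(23) of Ref.~\cite{Davy}. It also follows that $\Gamma(\infty)=\frac{28}{15}-\frac\pi2$.

\section{The $N_c$ scaling and the signs of multiparticle correlations}\label{scaling}

The function $\mathcal W$ contains no $N_c$. The leading term in Eq.~(\ref{main}) is thus exactly proportional to $N_c^{-2(m-1)}$, even for $N_c=2$ or $3$. The scaling of Refs.~\cite{FH,ZDSW} holds here without $1/N_c^2$ corrections. The reason is Eq.~(\ref{seta}): the adjoint Casimir and the dimension of the adjoint representation in $g$ combine with $C_F$ to give $N_c^2$.

For the elliptic cumulants, keep only $\lambda_{\pm2}$ and put $x=2|\lambda_2|$. The stationarity condition and the derivative of $\mathcal W$ are
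\begin{equation}
x=\sin\theta\cos\theta\cosh^2\theta,\qquad\frac{\rmd\mathcal W}{\rmd x}=\tanh\theta .
\end{equation}
Lagrange inversion, with $\theta=\rmi\vartheta$, gives $\tanh\theta=\sum_k(-1)^{k-1}\beta_kx^{2k-1}$, where
\begin{equation}
\beta_k=\frac1{2k-1}\,[\vartheta^{2k-2}]\;\frac1{\cos^2\vartheta}\left(\frac{2\vartheta}{\sinh2\vartheta\,\cos^2\vartheta}\right)^{2k-1}
\end{equation}
and $[\vartheta^j]$ extracts a Taylor coefficient. Equation~(\ref{main}) then reads
\begin{equation}
c_2\{2k\}=(-1)^{k-1}\,4^{k-1}[(k-1)!]^2\,\beta_k\,\eta^{2k-1}\left[1+O\!\left(\frac1{\ln(Q_s^2B_p)}\right)\right].\label{c2k}
\end{equation}
The first values are $\beta_k=1,\frac23,1,\frac{116}{63}$, so that
\begin{equation}
c_2\{4\}\simeq-\frac83\eta^3,\qquad c_2\{6\}\simeq64\,\eta^5,\qquad c_2\{8\}\simeq-\frac{29696}{7}\eta^7 .
\end{equation}

All $\beta_k$ are positive. Indeed, the product formulas for $\sinh$ and $\cos$ give
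\begin{equation}
\ln\frac{2\vartheta}{\sinh2\vartheta\,\cos^2\vartheta}=\sum_{j\ge1}\frac{\zeta(2j)}{j}\left[2-\frac2{4^j}+(-1)^j\right]\left(\frac{2\vartheta}\pi\right)^{2j}.
\end{equation}
Every coefficient here is positive, and so is every even coefficient of $1/\cos^2\vartheta$. The sign $(-1)^{k-1}$ is precisely the one required for a real $v_2\{2k\}$. So each $v_2\{2k\}$ is real on a sufficiently dense target. These coefficients do not approach a common value, since $v_2\{2k\}\propto\eta^{1-1/(2k)}$.

We finally compare with the dilute limit, where the connected graphs are known \cite{DMS,Skokov}. With the quadratic correlator, the target field can be taken linear in $\bx$. In physical units, expanding the Wilson lines gives
\begin{equation}
D=1-\frac{Q_s^2}{4(N_c^2-1)}\sum_a(\br\cdot\boldsymbol{\mathcal E}^a)^2+O\!\left(Q_s^3\,r\,(b+r)^2\right),
\end{equation}
where the $\boldsymbol{\mathcal E}^a$ are $N_c^2-1$ independent standard Gaussian vectors. The remainder estimate holds in every moment. To leading order, therefore,
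\begin{equation}
V_2=\frac{Q_s^2B_p}{4(N_c^2-1)}\sum_a(\mathcal E_1^a+\rmi\mathcal E_2^a)^2,\qquad
\ln\big\langle e^{\lambda V_2+\bar\lambda V_{-2}}\big\rangle=-\frac{N_c^2-1}2\ln\left[1-\frac{|\lambda|^2Q_s^4B_p^2}{(N_c^2-1)^2}\right],
\end{equation}
and
\begin{equation}
c_2\{2k\}=\frac{(k!)^2}{2k}\,\frac{(Q_s^2B_p)^{2k}}{(N_c^2-1)^{2k-1}}\,[1+o(1)],\qquad Q_s^2B_p\to0 .\label{dilute}
\end{equation}
For $k=1,2$ and large $N_c$, these are the first terms of the series in Ref.~\cite{ZDSW}.

Equation~(\ref{dilute}) is positive for all $k$, whereas Eq.~(\ref{c2k}) is negative for even $k$. By continuity, each of $c_2\{4\},c_2\{8\},c_2\{12\},\dots$ changes sign at a finite value of $Q_s^2B_p$, for every $N_c\ge2$.

\section{Conclusion}\label{conclusion}

We have determined the long-distance structure of connected $m$-dipole correlators at finite $N_c$, and summed the nested logarithms that they produce. Equation~(\ref{main}) gives the coefficient of $\eta^{m-1}$ in all multiparticle cumulants, and Eq.~(\ref{c123}) gives the leading term of $c_{123}$. Multiple scattering on a Gaussian target is enough to make $c_2\{4\}$ change sign, and to make every $v_2\{2k\}$ real in the dense limit.

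These results concern quarks, the quadratic transverse correlator, and harmonics integrated over all momenta. They do not cover the logarithmic MV kernel or the momentum cut of Ref.~\cite{DMV}. The corrections are suppressed by only one logarithm, so the position of the sign change is not determined here.

\end{document}
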